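\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{framed}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title[The Navier-Stokes equations in vacuum: a short proof]{The incompressible Navier-Stokes equations in vacuum: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Danchin and Mucha on the inhomogeneous incompressible Navier-Stokes equations with $H^1$ initial velocity and \emph{merely bounded, possibly vanishing density}: there is a unique global solution in dimension two, and also in dimension three under a scaling invariant smallness condition. The density is treated throughout as a curve in $W^{-1}_6.$ In that space, one product law and one transport estimate serve for existence, regularity and uniqueness, in both dimensions, on the torus as well as in bounded domains. The only result of fluid mechanics that we quote is the regularity of the steady Stokes system. Uniqueness is obtained among all finite energy weak solutions.
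\end{abstract}
\maketitle

\section{Introduction}

A viscous fluid may be incompressible without being homogeneous, as a mixture of immiscible liquids shows. Its density $\rho=\rho(t,x)\geq0,$ velocity $v=v(t,x)\in\R^d$ and pressure $P=P(t,x)$ then obey the \emph{inhomogeneous} Navier-Stokes system
$$
\begin{array}{lcl}
\rho_t+v\cdot\nabla\rho=0&\mbox{in}&\R_+\times\Omega,\\[1ex]
\rho(v_t+v\cdot\nabla v)-\mu\Delta v+\nabla P=0&\mbox{in}&\R_+\times\Omega,\\[1ex]
\Div v=0&\mbox{in}&\R_+\times\Omega,
\end{array}\leqno(INS)
$$
with viscosity $\mu>0.$ Here $d=2,3,$ and $\Omega$ is the unit torus $\T^d$ or a bounded $\cC^2$ domain of $\R^d,$ on the boundary of which $v$ vanishes. Four laws are expected of a solution:
\begin{itemize}
\item the balance of energy,
\begin{equation}\label{eq:ene}
\|(\sqrt\rho\,v)(t)\|_2^2+2\mu\int_0^t\|\nabla v\|_2^2\,ds=\|\sqrt{\rho_0}\,v_0\|_2^2;
\end{equation}
\item the conservation of mass and, if $\Omega=\T^d,$ of momentum,
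\begin{equation}\label{eq:cons}
\int_\Omega\rho(t)\,dx=\int_\Omega\rho_0\,dx,\qquad\int_{\T^d}(\rho v)(t)\,dx=\int_{\T^d}\rho_0v_0\,dx;
\end{equation}
\item the conservation of the essential bounds of the density,
\begin{equation}\label{eq:infsup}
\inf\rho(t)=\inf\rho_0,\qquad\sup\rho(t)=\sup\rho_0.
\end{equation}
\end{itemize}

Global weak solutions go back to A. Kazhikhov (see \cite{AKM}), J. Simon \cite{S} and P.-L. Lions \cite{PLL}. Unique strong solutions with regular density were constructed by O. Ladyzhenskaya and V. Solonnikov \cite{LS} away from vacuum, and in \cite{CK,HW,Li} with vacuum. For rough densities with a positive lower bound, see \cite{PZZ}.

R. Danchin and P.B. Mucha \cite{DM} were the first to allow \emph{both} roughness and vacuum, and they thereby settled Lions' question on the evolution of a drop. They approximate by classical strong solutions, and bound the $H^1$ norm in dimension two by the density-weighted logarithmic inequality of B. Desjardins \cite{Des}. For uniqueness, they rewrite $(INS)$ in Lagrangian coordinates and solve a divergence equation with variable coefficients. Later works, mostly aimed at unbounded domains or rougher velocities, provide other routes:
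\begin{itemize}
\item \underline{A priori estimates}: In dimension two one may test the equation with the material derivative, and control the resulting pressure terms by the duality between the Hardy space and $BMO.$ See \cite{LSZ,HSWZ1} for the plane and \cite{Wang} for bounded domains.
\smallbreak
\item \underline{Uniqueness in Eulerian coordinates}: Two densities may be compared in a negative Sobolev norm, as D. Hoff \cite{Hoff} did for compressible flows; see \cite{DMP,DW}. In \cite{PT,HSWZ1}, vacuum in the plane is handled by adding a duality argument with a backward parabolic system. More direct energy arguments, based on $W^{-1}_p$ estimates, are due to T. Crin-Barat, S. \v Skondri\'c and A. Violini \cite{CSV} and to T. Hao, F. Shao, D. Wei and Z. Zhang \cite{HSWZ2}. The first paper excludes vacuum. The second allows it in $\R^3,$ but its uniqueness result in dimension two, like that of \cite{Wang}, requires $\inf\rho_0>0.$
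\end{itemize}

Our goal is to prove the full theorem of \cite{DM} with as little machinery as possible. The simplification comes from using the density \emph{only through its integrals against $W^1_{6/5}$ functions}, for existence as well as for uniqueness. This has the following effects.
\begin{itemize}
\item Approximate solutions come from a Picard iteration with finitely many unknown functions of time. The density is not smoothed, and no theory of strong solutions to $(INS)$ is needed.
\item The estimate of $v_t$ takes three applications of H\"older's inequality, identical for $d=2$ and $d=3.$ The pressure enters no energy estimate.
\item Ascoli's theorem suffices to pass to the limit. We need neither renormalized solutions nor strong convergence of the densities in Lebesgue spaces.
\item Uniqueness is a single Gronwall argument. The difference of the densities is controlled by the viscous dissipation, so vacuum does no harm. There is no Lagrangian system, divergence equation or dual parabolic problem.
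\end{itemize}
In addition, the unweighted Brezis-Gallouet inequality \cite{BG} replaces both Desjardins' inequality and Hardy spaces.

The individual devices have known origins. The Galerkin scheme is that of \cite{AKM,CK}, the time weight is used as in \cite{PZZ,Li,DM}, and an inequality of Brezis-Gallouet type was applied to flows with vacuum and regular density by X. Huang and Y. Wang \cite{HW}. The works closest to our Section \ref{s:uniqueness} are \cite{CSV}, from which we take the relative energy inequality combined with a $W^{-1}_p$ bound, and \cite{HSWZ2}, where such a bound is obtained by transporting the test function.

\medbreak
We write $\|\cdot\|_p$ for the norm of $L_p(\Omega),$ $W^k_p$ for Sobolev spaces, $H^k=W^k_2,$ and $\dot v:=v_t+v\cdot\nabla v.$ An integral without limits is taken over $\Omega.$ We set
$$
V:=\{z\in H^1_0(\Omega;\R^d):\Div z=0\},\qquad Y:=\hbox{the closure of }\cC_c^\infty(\Omega)\hbox{ in }W^1_{6/5}(\Omega),
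$$
so that $Y'=W^{-1}_6.$ On the torus, $H^1_0$ means $H^1,$ and $Y=W^1_{6/5}.$

The results are stated in the next section. Existence is proved in Section \ref{s:existence} and uniqueness in Section \ref{s:uniqueness}. Three elementary lemmas are proved in the appendix.

\section{Results}

We consider data such that, for some $\rho^*>0,$
\begin{equation}\label{eq:data}
0\leq\rho_0\leq\rho^*,\qquad M:=\int\rho_0>0,\qquad v_0\in V.
\end{equation}
A \emph{weak solution} is a pair with $0\leq\rho\in L_\infty(\R_+\times\Omega)$ and $v\in L_2(0,T;V)$ for all $T,$ such that for almost every $t>0,$ all $f\in Y$ and all $\phi\in V,$
\begin{align}
\int\rho(t)f&=\int\rho_0f+\int_0^t\!\!\int\rho\,v\cdot\nabla f,\label{eq:W1}\\
\int(\rho v)(t)\cdot\phi&=\int\rho_0v_0\cdot\phi+\int_0^t\!\!\int\bigl(\rho v\cdot(v\cdot\nabla\phi)-\mu\nabla v:\nabla\phi\bigr).\label{eq:W2}
\end{align}
By density of test functions, this is the usual distributional formulation. After changing $\rho$ on a null set of times, \eqref{eq:W1} holds for all $t.$ The solution has \emph{finite energy} if \eqref{eq:ene} holds with $\leq$ for almost every $t.$

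Here is the statement in dimension two.
\begin{framed}
\begin{thm}\label{thm:2}
Let $d=2$ and assume \eqref{eq:data}. Then $(INS)$ has exactly one finite energy weak solution $(\rho,v).$ It satisfies \eqref{eq:ene}, \eqref{eq:cons} and \eqref{eq:infsup}, and the momentum equation holds almost everywhere for some pressure $P.$ Moreover,
\begin{equation}\label{eq:R1}
v\in L_\infty(\R_+;H^1_0),\qquad\sqrt\rho\,v_t,\ \nabla^2v,\ \nabla P\in L_2(\R_+;L_2),
\end{equation}
and, for all $T>0$ and $1\leq m,p<\infty,$
\begin{gather}
\sqrt t\,\nabla^2v,\ \sqrt t\,\nabla P\in L_\infty(0,T;L_2)\cap L_2(0,T;L_m),\label{eq:R2}\\
\rho\in\cC(\R_+;L_p),\qquad\sqrt\rho\,v\in\cC(\R_+;L_2),\qquad v\in H^{1/2}(0,T;H^1).\label{eq:R3}
\end{gather}
\end{thm}
\end{framed}
Its three-dimensional counterpart reads:
\begin{framed}
\begin{thm}\label{thm:3}
Let $d=3.$ There is $c>0,$ depending only on $\Omega,$ such that if \eqref{eq:data} holds and
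\begin{equation}\label{eq:small}
(\rho^*)^{3/2}\|\sqrt{\rho_0}\,v_0\|_2\|\nabla v_0\|_2\leq c\mu^2,
\end{equation}
then all the conclusions of Theorem \ref{thm:2} are valid, with $m\leq6.$
\end{thm}
\end{framed}

\begin{rmk}
These statements contain Theorems 2.1 and 2.2 of \cite{DM}. There, uniqueness is asserted among regular solutions, the first space in \eqref{eq:R2} is $L_\infty(0,T;L_r)$ with $r<2$ if $d=2,$ and the last space in \eqref{eq:R3} is $H^\eta(0,T;L_m)$ with $\eta<1/2.$
\end{rmk}

As in \cite{DM}, the answer to Lions' question follows.
\begin{framed}
\begin{cor}
In either theorem, let $\rho_0=1_{D_0}$ with $D_0\subset\Omega$ open and of class $\cC^{1,\alpha},$ where $0<\alpha<1$ if $d=2$ and $0<\alpha<1/2$ if $d=3.$ Then $\rho(t)=1_{D_t},$ where $D_t$ is the image of $D_0$ by the flow of $v,$ and $D_t$ is of class $\cC^{1,\alpha}.$
\end{cor}
\end{framed}
\begin{proof}
We show in Subsection \ref{ss:gain} that $\rho$ is transported by the flow and that $\nabla v\in L_1(0,T;W^1_q)$ for $q=d/(1-\alpha).$ Hence $v$ extends to a field in $L_1(0,T;\cC^{1,\alpha}(\R^d)),$ whose flow consists of $\cC^{1,\alpha}$ diffeomorphisms.
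\end{proof}

Let us explain the choice of $Y.$ First, since $\rho v$ takes values in $L_6,$ Identity \eqref{eq:W1} says that $\rho$ is absolutely continuous with values in $Y'.$ The Leibniz rule for the duality bracket thus gives, on any compact interval $I\subset\R_+,$
\begin{equation}\label{eq:L}
\frac d{dt}\int\rho f=\int\rho\,(f_t+v\cdot\nabla f)\qquad\hbox{for all }f\in W^1_1(I;Y).
\end{equation}
Second, H\"older's inequality and the embeddings $H^1\hookrightarrow L_6$ and $H^1\hookrightarrow W^1_{3/2}\hookrightarrow L_3,$ valid for $d\leq3,$ give for $g\in H^1_0$
\begin{equation}\label{eq:prod}
\|fg\|_Y\leq C\|f\|_{W^1_{3/2}}\|g\|_{H^1},\qquad\hbox{as well as}\qquad\|v\cdot\nabla v\|_{W^1_{3/2}}\leq C\|v\|_{H^1}\|v\|_{H^2}.
\end{equation}
Indeed, $\frac23+\frac16=\frac13+\frac12=\frac56$ and $\frac12+\frac16=\frac23.$

Now, in the energy estimate for a variation $(r,w)$ of $(\rho,v),$ the roughness of the density is felt only in the term $\langle r,\dot v\cdot w\rangle.$ By \eqref{eq:prod}, we just have to bound $r$ in $Y'.$ For regularity, the variation is $(\rho_t,v_t)$ and the bound is given by \eqref{eq:W1}. For uniqueness, it is the difference of two solutions, and Lemma \ref{l:transport} gives
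$$
\|r(t)\|_{Y'}\leq C\int_0^t\|w\|_6\,ds.
$$
This inequality also solves the approximate system, and the compactness of $L_\infty\hookrightarrow Y'$ (dual to that of $Y\hookrightarrow L_1$) lets us pass to the limit.

\section{The proof of existence in Theorems \ref{thm:2} and \ref{thm:3}}\label{s:existence}

Replacing $(\rho,v)$ by $(\rho/\rho^*,\rho^*v/\mu)(\rho^*t/\mu,x),$ we assume from now on that $\mu=\rho^*=1.$ The main step is to find a weak solution such that, for all $T>0,$
\begin{equation}\label{eq:core}
\begin{gathered}
v\in L_\infty(\R_+;V),\qquad\nabla v\in L_2(\R_+;H^1),\qquad\sqrt\rho\,v_t\in L_2(\R_+;L_2),\\
\sqrt{\rho t}\,v_t\in L_\infty(0,T;L_2),\qquad\sqrt t\,v_t\in L_2(0,T;V).
\end{gathered}
\end{equation}
For this step \emph{we may assume on the torus that $\int\rho_0v_0=0.$} Indeed, let $b:=M^{-1}\int\rho_0v_0.$ Replacing $v_0$ by $v_0-b$ does not increase the left-hand side of \eqref{eq:small}. If $(\rho,v)$ is a solution for the new data, then $(\rho,b+v)(t,x-tb)$ is one for the original data. This change turns $v_t$ into a translate of $v_t-b\cdot\nabla v,$ and therefore preserves \eqref{eq:core}.

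We shall use the classical regularity of the steady Stokes system: \emph{if $2\leq q<\infty,$ $F\in L_q,$ $z\in V$ and $\int\nabla z:\nabla\phi=\int F\cdot\phi$ for all $\phi\in V,$ then $-\Delta z+\nabla P=F$ for some $P,$ and}
\begin{equation}\label{eq:stokes}
\|\nabla z\|_{W^1_q}+\|\nabla P\|_q\leq C(\Omega,q)\|F\|_q.
\end{equation}
See \cite[Theorem IV.6.1]{Galdi} for $\cC^2$ domains. On the torus, this is the $L_q$ boundedness of the Riesz transforms.

\medbreak
As $V\hookrightarrow L_2$ is compact, $V$ has an orthogonal basis $(\psi_j)_{j\geq1},$ orthonormal in $L_2,$ such that $\int\nabla\psi_j:\nabla\phi=\lambda_j\int\psi_j\cdot\phi$ for all $\phi\in V,$ with $0\leq\lambda_1\leq\lambda_2\leq\cdots.$ Using \eqref{eq:stokes} with $q=2$ and then $q=6,$ we see that $\psi_j\in W^2_6\subset\cC^1(\overline\Omega).$ For $n\geq d,$ let $V_n$ be the span of $\psi_1,\dots,\psi_n,$ and define $A:V_n\to V_n$ by $A\psi_j=\lambda_j\psi_j.$ On the torus, $V_n$ contains the constants.

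Let $\rho_0^n:=\max(\rho_0,1/n),$ and let $v_0^n$ be the projection of $v_0$ on $V_n,$ corrected on the torus by a constant so that $\int\rho_0^nv_0^n=0.$ Then $\rho_0^n\to\rho_0$ in $L_\infty$ and $v_0^n\to v_0$ in $V.$ The approximate problem is to find $v:\R_+\to V_n$ with $v(0)=v_0^n$ and
\begin{equation}\label{eq:G}
\int\rho\,\dot v\cdot\phi+\int\nabla v:\nabla\phi=0\qquad\hbox{for all }\phi\in V_n,
\end{equation}
where $\rho=\rho_v$ is obtained by transporting $\rho_0^n$ along the flow of $v.$ By Lemma \ref{l:transport}, we have $1/n\leq\rho\leq1$ and $\int\rho\geq M,$ and \eqref{eq:L} applies. Taking $\phi=v$ in \eqref{eq:G} thus gives, for any $\cC^1$ solution,
\begin{equation}\label{eq:enen}
\|(\sqrt\rho\,v)(t)\|_2^2+2\int_0^t\|\nabla v\|_2^2\,ds=E_n:=\|\sqrt{\rho_0^n}\,v_0^n\|_2^2.
\end{equation}
On the torus, taking $\phi$ constant gives $\int\rho v=0$ for all time. So in all cases, Lemma \ref{l:poincare} and \eqref{eq:stokes} yield
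\begin{equation}\label{eq:norms}
\|v\|_{H^1}\leq C\|\nabla v\|_2,\qquad\|\sqrt\rho\,v\|_6\leq C_\Omega\|\nabla v\|_2,\qquad\|\nabla v\|_{H^1}\leq C_\Omega\|Av\|_2.
\end{equation}
Here and below, $C_\Omega$ depends only on $\Omega,$ while $C$ may also depend on the data and on Lebesgue exponents, and $C_T$ on $T$ as well. No constant depends on $n$ unless we say so.

We check in Subsection \ref{ss:construction} that \eqref{eq:G} has a solution $v\in\cC^2(\R_+;V_n).$ Let us first estimate it.

\subsection{Propagation of Sobolev regularity}

\begin{prop}\label{p:H1}
Under the assumptions of either theorem, we have for large $n$
\begin{equation}\label{eq:H1}
\sup_{t\geq0}\|v\|_{H^1}^2+\int_0^\infty\bigl(\|\sqrt\rho\,v_t\|_2^2+\|v\|_{H^2}^2\bigr)\,dt\leq C.
\end{equation}
\end{prop}
\begin{proof}
Set $y:=\|\nabla v\|_2^2$ and $D:=\|Av\|_2.$ Taking $\phi=Av$ in \eqref{eq:G} gives $D\leq\|\sqrt\rho\,\dot v\|_2.$ Taking $\phi=v_t$ gives
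$$
y'=-2\int\rho\,\dot v\cdot v_t=\int\rho\,\bigl(|\dot v-v_t|^2-|\dot v|^2-|v_t|^2\bigr).
$$
Therefore
\begin{equation}\label{eq:y}
y'+\|\sqrt\rho\,v_t\|_2^2+D^2\leq\int\rho\,|v|^2|\nabla v|^2.
\end{equation}

If $d=2,$ then by Lemma \ref{l:BG} and \eqref{eq:norms} the right-hand side is at most
$$
y\|v\|_\infty^2\leq C_1y\bigl(y\log\Lambda+\Lambda^{-1}D^2\bigr)\qquad\hbox{for all }\Lambda\geq2.
$$
Choosing $\Lambda=2+2C_1y,$ we obtain
\begin{equation}\label{eq:y2}
y'+\|\sqrt\rho\,v_t\|_2^2+\tfrac12D^2\leq Cy^2\log(e+y).
\end{equation}
Hence $(\log\log(e+y))'\leq Cy.$ As $\int_0^\infty y\,dt\leq E_n/2,$ the function $y$ is bounded, and integrating \eqref{eq:y2} gives \eqref{eq:H1}.

If $d=3,$ then by \eqref{eq:enen} and \eqref{eq:norms} the right-hand side of \eqref{eq:y} is at most
$$
\|\sqrt\rho\,v\|_2\|\sqrt\rho\,v\|_6\|\nabla v\|_6^2\leq C_2\sqrt{E_ny}\,D^2,
$$
with $C_2$ depending only on $\Omega.$ Take $c:=1/(4C_2)$ in \eqref{eq:small}. For large $n,$ the inequality $C_2\sqrt{E_ny}<1/2$ holds at $t=0.$ As long as it holds, we have $y'+\|\sqrt\rho\,v_t\|_2^2+\frac12D^2\leq0,$ so that $y$ does not increase. It therefore holds for all time, and \eqref{eq:H1} follows.
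\end{proof}

\subsection{Estimate of the time derivative}

\begin{prop}\label{p:vt}
For all $T>0$ and large $n,$ we have
\begin{equation}\label{eq:vt}
\sup_{0\leq t\leq T}t\|\sqrt\rho\,v_t\|_2^2+\int_0^Tt\|v_t\|_{H^1}^2\,dt\leq C_T.
\end{equation}
\end{prop}
\begin{proof}
Set $w:=v_t$ and $K:=\|\sqrt\rho\,w\|_2^2.$ Differentiating \eqref{eq:G} by means of \eqref{eq:L}, we get
$$
\int\rho\,(w_t+v\cdot\nabla w+w\cdot\nabla v)\cdot\phi+\int\rho\,v\cdot\nabla(\dot v\cdot\phi)+\int\nabla w:\nabla\phi=0.
$$
Take $\phi=w(t).$ Since $\frac12K'=\int\rho\,(w_t+v\cdot\nabla w)\cdot w$ by \eqref{eq:L}, we find
$$
\begin{aligned}
\tfrac12K'+\|\nabla w\|_2^2&=-\int\rho\,(w\cdot\nabla v)\cdot w-\int\rho\,v\cdot\nabla|w|^2-\int\rho\,v\cdot\nabla\bigl((v\cdot\nabla v)\cdot w\bigr)\\
&\leq\sqrt K\,\|\nabla v\|_3\|w\|_6+2\sqrt K\,\|v\|_\infty\|\nabla w\|_2+\|v\|_6\|(v\cdot\nabla v)\cdot w\|_Y\\
&\leq C\|v\|_{H^2}\bigl(1+\sqrt K\bigr)\|w\|_{H^1}.
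\end{aligned}
$$
The last line uses \eqref{eq:prod} and the bound on $\|v\|_{H^1}.$ By Lemma \ref{l:poincare}, $K+\|\nabla w\|_2^2\geq\kappa\|w\|_{H^1}^2$ for some $\kappa>0.$ So, adding $K$ to both sides, using Young's inequality and multiplying by $2t,$ we obtain on $[0,T]$
$$
(tK)'+\kappa t\|w\|_{H^1}^2\leq K+C\bigl(1+\|v\|_{H^2}^2\bigr)(T+tK).
$$
The integrals of $K$ and $\|v\|_{H^2}^2$ are bounded by \eqref{eq:H1}, and $tK$ vanishes at $t=0.$ Gronwall's lemma gives \eqref{eq:vt}.
\end{proof}

\subsection{Construction of a solution}\label{ss:construction}

Let us solve \eqref{eq:G} for fixed $n.$ In the coordinates $v=\sum a_j\psi_j,$ the density enters only through the coefficients
$$
\int\rho\,\psi_i\cdot\psi_j\qquad\hbox{and}\qquad\int\rho\,\psi_i\cdot(\psi_j\cdot\nabla\psi_k).
$$
These are integrals of $\rho$ against fixed elements of $Y,$ and the first ones form a symmetric matrix bounded below by $1/n.$ Hence \eqref{eq:G} reads $v_t=\Phi(\rho_v,v),$ where $\Phi$ is bounded and Lipschitz, for the norm of $Y'\times V_n,$ on each set $\{1/n\leq\rho\leq1,\ \|v\|_2\leq R\}.$ If $u,v\in\cC([0,\tau];V_n)$ are bounded by $R$ and $\tau\leq1,$ then Lemma \ref{l:transport} gives
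$$
\sup_{[0,\tau]}\|\rho_u-\rho_v\|_{Y'}\leq C(n,R)\sup_{[0,\tau]}\|u-v\|_2.
$$
So $v\mapsto v_0^n+\int_0^t\Phi(\rho_v,v)\,ds$ is a contraction of the closed unit ball of $\cC([0,\tau];V_n)$ centered at $v_0^n,$ for some $\tau$ depending only on $n$ and on a bound for $\|v_0^n\|_2.$ Its fixed point is a $\cC^1$ solution. By \eqref{eq:enen} we have $\|v\|_2^2\leq nE_n,$ so we may iterate with a fixed time step, and the solution is global. Finally, the above coefficients are $\cC^1$ in time by \eqref{eq:W1} and Lemma \ref{l:transport}(a), whence $v\in\cC^2(\R_+;V_n).$

\medbreak
We now call this solution $(\rho^n,v^n)$ and let $n\to\infty.$ It satisfies \eqref{eq:W1} and, by \eqref{eq:L} with $f=v^n\cdot\phi,$ also \eqref{eq:W2} for $\phi\in V_n,$ with data $(\rho_0^n,v_0^n).$ By \eqref{eq:W1} and \eqref{eq:H1}, the maps $\rho^n:\R_+\to Y'$ are uniformly Lipschitz. By \eqref{eq:H1} and \eqref{eq:vt}, $v^n$ is bounded in $H^1(I;V)$ for every compact interval $I\subset(0,\infty).$ The embeddings $L_\infty\hookrightarrow Y'$ and $V\hookrightarrow L_4$ being compact, Ascoli's theorem provides a subsequence such that
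$$
\rho^n\to\rho\ \hbox{ in }\cC([0,T];Y')\qquad\hbox{and}\qquad v^n\to v\ \hbox{ in }\cC(I;L_4)\qquad\hbox{for all }T\hbox{ and }I.
$$
In particular, for each $t>0,$ we have $\rho^n(t)\rightharpoonup\rho(t)$ weakly $*$ in $L_\infty,$ with $0\leq\rho\leq1,$ and $v^n(t)\rightharpoonup v(t)$ in $V.$ For $f\in\cC_c^\infty(\Omega)$ and $\phi\in\bigcup V_n,$ all the space integrals in \eqref{eq:W1} and \eqref{eq:W2} thus converge at each positive time, and they are uniformly bounded. By dominated convergence and density, $(\rho,v)$ is a weak solution.

The bounds in \eqref{eq:H1} and \eqref{eq:vt} that do not involve the density pass to the weak limit. For the other two, \eqref{eq:prod} gives
$$
\biggl|\int_I\!\int(\rho^n-\rho)|v^n_t|^2\biggr|\leq C\sup_I\|\rho^n-\rho\|_{Y'}\int_I\|v_t^n\|_{H^1}^2\,dt\longrightarrow0.
$$
Since $\sqrt\rho\,v^n_t\rightharpoonup\sqrt\rho\,v_t$ in $L_2(I\times\Omega),$ it follows that
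$$
\int_I\|\sqrt\rho\,v_t\|_2^2\,dt\leq\liminf_{n\to\infty}\int_I\|\sqrt{\rho^n}\,v^n_t\|_2^2\,dt.
$$
Letting $I$ increase to $(0,\infty),$ or shrink to a Lebesgue point, completes the proof of \eqref{eq:core}.

\subsection{Gain of integrability and end of the proof}\label{ss:gain}

Let $(\rho,v)$ be a weak solution satisfying \eqref{eq:core}, with no condition on the momentum. Note that $v$ is continuous from $(0,\infty)$ to $V.$ Comparing \eqref{eq:W2} with \eqref{eq:L} for $f=v\cdot\phi,$ we get for almost every $t$
\begin{equation}\label{eq:strong}
\int\rho\,\dot v\cdot\phi+\int\nabla v:\nabla\phi=0\qquad\hbox{for all }\phi\in V.
\end{equation}

\smallbreak\noindent\emph{Space regularity.} By \eqref{eq:core}, we have
$$
\|v\cdot\nabla v\|_2\leq\|v\|_6\|\nabla v\|_3\leq C\|\nabla v\|_2^{1/2}\|\nabla v\|_{H^1}^{1/2}.
$$
Thus $\rho\dot v\in L_2(\R_+;L_2),$ and \eqref{eq:stokes} with $q=2$ provides the pressure and \eqref{eq:R1}. Together with Young's inequality, it also gives
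$$
\|v\|_{H^2}+\|\nabla P\|_2\leq C\bigl(1+\|\sqrt\rho\,v_t\|_2\bigr)\leq C_T\,t^{-1/2}\qquad\hbox{a.e. on }(0,T).
$$
Next, let $2\leq m<\infty,$ with $m\leq6$ if $d=3.$ Then $H^1\hookrightarrow L_m,$ and \eqref{eq:stokes} yields
$$
\sqrt t\,\bigl(\|\nabla v\|_{W^1_m}+\|\nabla P\|_m\bigr)\leq C\sqrt t\,\bigl(\|v_t\|_{H^1}+\|v\|_{H^2}^2\bigr)\leq C_T\bigl(\sqrt t\,\|v_t\|_{H^1}+\|v\|_{H^2}\bigr).
$$
The right-hand side is in $L_2(0,T),$ which proves \eqref{eq:R2}. If $2\leq q<m,$ then for some $\theta\in[0,1),$
$$
\|\nabla v\|_{W^1_q}\leq Ct^{-\theta/2}\cdot\|\nabla v\|_{H^1}^{1-\theta}\bigl(\sqrt t\,\|\nabla v\|_{W^1_m}\bigr)^\theta.
$$
This is a product of two functions of $L_2(0,T),$ so $\nabla v\in L_1(0,T;W^1_q).$ The choice $q=4,$ $m=6$ gives
\begin{equation}\label{eq:lip}
v\in L_1(0,T;\cC^1(\overline\Omega)).
\end{equation}

\smallbreak\noindent\emph{Conservation laws and continuity.} By \eqref{eq:lip}, Lemma \ref{l:transport} applies with $(\sigma,u)=(\rho,v),$ and shows that $\rho$ is transported by the flow of $v.$ This gives the conservation of mass, \eqref{eq:infsup} and $\rho\in\cC(\R_+;L_p).$ Consequently $\sqrt\rho\,v$ is continuous in $L_2$ for $t>0,$ and \eqref{eq:W2} holds for all $t>0.$ On the torus, taking $\phi$ constant there gives the conservation of momentum.

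To deal with $t=0,$ we use \eqref{eq:W1}, \eqref{eq:W2}, \eqref{eq:prod} and the boundedness of $v$ in $V$ to write, for $\phi\in V,$
$$
\int\rho_0(v(t)-v_0)\cdot\phi=\int\bigl((\rho v)(t)-\rho_0v_0\bigr)\cdot\phi-\int(\rho(t)-\rho_0)\,v(t)\cdot\phi\leq Ct\|\phi\|_{H^1}.
$$
With $\phi=v(t)-v_0,$ this becomes
\begin{equation}\label{eq:t0}
\|\sqrt{\rho_0}\,(v(t)-v_0)\|_2^2\leq Ct.
\end{equation}
Moreover, $\|(\sqrt{\rho(t)}-\sqrt{\rho_0})\,v(t)\|_2^2\leq\|\rho(t)-\rho_0\|_2\|v(t)\|_4^2\to0.$ Hence $(\sqrt\rho\,v)(t)\to\sqrt{\rho_0}\,v_0$ in $L_2$ as $t\to0.$ The energy balance \eqref{eq:ene} now follows from \eqref{eq:L} with $f=|v|^2$ and \eqref{eq:strong} with $\phi=v.$

\smallbreak\noindent\emph{Fractional time regularity.} For $0<\theta<1,$ we have $v(t)-v(\theta t)=\int_\theta^1\lambda t\,v_t(\lambda t)\,\frac{d\lambda}\lambda.$ By Minkowski's inequality, the norm of this function in $L_2((0,T),\frac{dt}t;V)$ is at most $|\log\theta|\,\|\sqrt t\,v_t\|_{L_2(0,T;V)}.$ Substituting $s=\theta t,$ we conclude that
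$$
\int_0^T\!\!\int_0^t\frac{\|v(t)-v(s)\|_{H^1}^2}{(t-s)^2}\,ds\,dt\leq\|\sqrt t\,v_t\|_{L_2(0,T;V)}^2\int_0^1\frac{\log^2\theta}{(1-\theta)^2}\,d\theta<\infty.
$$
So $v\in H^{1/2}(0,T;H^1),$ and the existence part of both theorems is proved.\qed

\section{The proof of uniqueness}\label{s:uniqueness}

Let $(\rho,v)$ be the solution constructed above, and let $(\sigma,u)$ be any finite energy weak solution with the same data. Constants may now depend on $\|\sigma\|_{L_\infty}.$ Fix $T>0$ and set
$$
w:=u-v,\qquad\cE(t):=\|(\sqrt\sigma\,w)(t)\|_2^2,\qquad\cD(t):=\int_0^t\|w\|_{H^1}^2\,ds.
$$
Both $\cE$ and $\cD$ belong to $L_\infty(0,T).$

Let $J(t)\in V'$ be the linear form defined by the right-hand side of \eqref{eq:W2} for $(\sigma,u).$ It coincides with $(\sigma u)(t)$ for almost every $t,$ and $J\in W^1_1(0,T;V')$ because $u\in L_2(0,T;V)$ and $V\hookrightarrow L_4.$ For almost every $t,$ we have
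\begin{equation}\label{eq:rel}
\tfrac12\cE=\tfrac12\|\sqrt\sigma\,u\|_2^2-Q,\qquad\hbox{where}\quad Q:=\langle J,v\rangle-\tfrac12\int\sigma|v|^2.
\end{equation}
As $t\to0,$ we have $J\to\rho_0v_0$ in $V'$ and $\sigma\to\rho_0$ in $Y',$ while $v$ and $|v|^2$ stay bounded in $V$ and $Y.$ Therefore, by \eqref{eq:t0},
\begin{equation}\label{eq:Q0}
Q(t)=\int\rho_0v_0\cdot v(t)-\tfrac12\int\rho_0|v(t)|^2+o(1)\longrightarrow\tfrac12\|\sqrt{\rho_0}\,v_0\|_2^2.
\end{equation}
On compact subintervals of $(0,T],$ the Leibniz rule for $\langle J,v\rangle$ and \eqref{eq:L} for $(\sigma,u)$ give
$$
Q'=\int\sigma w\cdot(v_t+u\cdot\nabla v)-\int\nabla u:\nabla v.
$$
Now $v_t+u\cdot\nabla v=\dot v+w\cdot\nabla v,$ and \eqref{eq:strong} with $\phi=w$ shows that $\int\nabla u:\nabla w=\|\nabla w\|_2^2-\int\rho\,\dot v\cdot w.$ Hence
\begin{equation}\label{eq:Q}
Q'+\|\nabla u\|_2^2=\|\nabla w\|_2^2+\int\sigma\,(w\cdot\nabla v)\cdot w+\int(\sigma-\rho)\,\dot v\cdot w.
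\end{equation}
The first integral is bounded in absolute value by $\|\nabla v\|_\infty\,\cE.$ For the second one, \eqref{eq:lip} and Lemma \ref{l:transport} give
$$
\|(\sigma-\rho)(t)\|_{Y'}\leq C_T\int_0^t\|w\|_6\,ds\leq C_T\sqrt{t\,\cD(t)}.
$$
So, by \eqref{eq:prod},
$$
\biggl|\int(\sigma-\rho)\,\dot v\cdot w\biggr|\leq h\sqrt\cD\,\|w\|_{H^1}\qquad\hbox{with}\quad h:=C_T\sqrt t\,\bigl(\|v_t\|_{H^1}+\|v\|_{H^2}\bigr),
$$
and $h\in L_2(0,T)$ by \eqref{eq:core}. In particular, \eqref{eq:Q} may be integrated from $0$ to $t.$ Using \eqref{eq:rel}, \eqref{eq:Q0} and the energy inequality for $(\sigma,u),$ we obtain for almost every $t\in(0,T)$
$$
\tfrac12\cE(t)+\int_0^t\|\nabla w\|_2^2\,ds\leq\int_0^t\bigl(\|\nabla v\|_\infty\,\cE+h\sqrt\cD\,\|w\|_{H^1}\bigr)\,ds.
$$
On the torus, \eqref{eq:W1} with $f=1$ gives $\int\sigma=M.$ So in all cases Lemma \ref{l:poincare} ensures that $\cE+\|\nabla w\|_2^2\geq\kappa\|w\|_{H^1}^2.$ Adding $\int_0^t\cE\,ds$ to both sides and using Young's inequality, we arrive at
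$$
(\cE+\cD)(t)\leq C\int_0^t\bigl(1+\|\nabla v\|_\infty+h^2\bigr)(\cE+\cD)\,ds.
$$
By Gronwall's lemma, $\cD\equiv0.$ Thus $u=v$ on $(0,T)\times\Omega,$ including the vacuum region, and the bound on $\|\sigma-\rho\|_{Y'}$ gives $\sigma=\rho.$ Finally, $\nabla P$ is determined by the momentum equation. As $T$ is arbitrary, Theorems \ref{thm:2} and \ref{thm:3} are proved.\qed

\section{Appendix}

We begin with the Poincar\'e and Sobolev inequalities. The last one below is the reason why the constant $c$ of \eqref{eq:small} does not depend on the mass.
\begin{lem}\label{l:poincare}
Let $z\in V$ and $0\leq a\leq a^*.$ If $\Omega=\T^d,$ assume that $\int a\geq M>0.$ Then
$$
\|z\|_{H^1}\leq C\bigl(\|\sqrt a\,z\|_2+\|\nabla z\|_2\bigr)\qquad\hbox{with }C=C(\Omega,M,a^*).
$$
If $\Omega$ is a bounded domain, or if $\int az=0,$ then
$$
\|z\|_{H^1}\leq C\|\nabla z\|_2\qquad\hbox{and}\qquad\|\sqrt a\,z\|_6\leq C_\Omega\sqrt{a^*}\,\|\nabla z\|_2.
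$$
\end{lem}
\begin{proof}
In a bounded domain, these follow from the usual inequalities in $H^1_0.$ On the torus, we may assume that $a^*=1.$ The mean value $\bar z$ of $z$ satisfies $\|z-\bar z\|_6\leq C_\Omega\|\nabla z\|_2$ and
$$
\bar z\int a=\int az-\int a\,(z-\bar z).
$$
Hence $M|\bar z|\leq|\int az|+C_\Omega\|\nabla z\|_2,$ which gives both $H^1$ bounds. If $\int az=0,$ the same identity and Jensen's inequality give $\int a|\bar z|^6\leq\int a|z-\bar z|^6.$ Therefore $\|\sqrt a\,z\|_6\leq\|a^{1/6}z\|_6\leq2\|z-\bar z\|_6.$
\end{proof}

Next comes the inequality of H. Brezis and T. Gallouet \cite{BG}, with its usual proof.
\begin{lem}\label{l:BG}
If $d=2,$ then for all $z\in H^2(\Omega)$ and $\Lambda\geq2,$
$$
\|z\|_\infty^2\leq C_\Omega\bigl(\|z\|_{H^1}^2\log\Lambda+\Lambda^{-1}\|z\|_{H^2}^2\bigr).
$$
\end{lem}
\begin{proof}
In a bounded domain, extend $z$ to $\R^2$ by an operator that is bounded on both $H^1$ and $H^2.$ Bound $\|z\|_\infty$ by $\int_{\R^2}|\widehat z|\,d\xi,$ split this integral at $|\xi|^2=\Lambda,$ and apply the Cauchy-Schwarz inequality with
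$$
\int_{|\xi|^2\leq\Lambda}\frac{d\xi}{1+|\xi|^2}=\pi\log(1+\Lambda),\qquad\int_{|\xi|^2>\Lambda}\frac{d\xi}{(1+|\xi|^2)^2}=\frac\pi{1+\Lambda}.
$$
On the torus, do the same with Fourier series.
\end{proof}

We end with the transport estimate. Let $v\in L_1(0,T;V\cap\cC^1(\overline\Omega)).$ In the case of a bounded domain, its extension by zero is Lipschitz in $x$ and divergence free. Let $X(t,s,x)$ be the position at time $t$ of the trajectory of $v$ that passes through $x$ at time $s.$ By the Cauchy-Lipschitz and Liouville theorems, $X(t,s,\cdot)$ is a measure preserving homeomorphism of $\Omega,$ with Lipschitz constant at most $L:=\exp\int_0^T\|\nabla v\|_\infty\,dt.$
\begin{lem}\label{l:transport}
Let $\rho_0\in L_\infty(\Omega)$ and $\rho_v(t,x):=\rho_0(X(0,t,x)).$
\begin{itemize}
\item[(a)] The function $\rho_v(t)$ has the same distribution as $\rho_0,$ we have $\rho_v\in\cC([0,T];L_p)$ for all finite $p,$ and $(\rho_v,v)$ satisfies \eqref{eq:W1}.
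\item[(b)] If $\sigma\in L_\infty((0,T)\times\Omega)$ and $u\in L_1(0,T;V)$ satisfy \eqref{eq:W1} on $[0,T]$ with the same $\rho_0,$ then
$$
\|\sigma(t)-\rho_v(t)\|_{Y'}\leq L\,\|\sigma\|_{L_\infty}\int_0^t\|u-v\|_6\,ds\qquad\hbox{for all }t\in[0,T].
$$
\end{itemize}
\end{lem}
\begin{proof}
(a) The first claim holds because $X$ preserves measure. Continuity in $L_p$ is clear if $\rho_0\in\cC(\overline\Omega).$ It follows in general by density, since composition with $X(0,t,\cdot)$ is an isometry of $L_p.$ For $f\in\cC_c^\infty(\Omega),$ we have
\begin{equation}\label{eq:push}
\int\rho_v(t)f=\int\rho_0(x)f(X(t,0,x))\,dx.
\end{equation}
Differentiating in time gives \eqref{eq:W1}, which extends to $f\in Y$ by density.

(b) Fix $t$ and $f\in\cC_c^\infty(\Omega),$ and let $\varphi(s,x):=f(X(t,s,x))$ for $0\leq s\leq t.$ This function is continuous, Lipschitz in $x,$ and supported in a fixed compact subset of $\Omega.$ It is transported by the flow, so that
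$$
\varphi_s+v\cdot\nabla\varphi=0\qquad\hbox{and}\qquad\|\nabla\varphi(s)\|_{6/5}\leq L\|\nabla f\|_{6/5}.
$$
Its mollifications in $x$ thus belong to $W^1_1(0,t;Y).$ We insert them in \eqref{eq:L} for $(\sigma,u),$ integrate over $(0,t)$ and pass to the limit, which is allowed as $\varphi_s\in L_1((0,t)\times\Omega)$ and $\nabla\varphi$ is bounded. In view of \eqref{eq:push}, we obtain
$$
\int(\sigma-\rho_v)(t)\,f=\int\sigma(t)\varphi(t)-\int\rho_0\,\varphi(0)=\int_0^t\!\!\int\sigma\,(u-v)\cdot\nabla\varphi.
$$
H\"older's inequality completes the proof.
\end{proof}

\end{document}
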